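\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Cl}{\mathcal C}
\newcommand{\gh}{\mathfrak g}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\title{\bf Coexisting chains with complete connections\\ in the critical Dyson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Gibbs measures of the Ising ferromagnet on $\Z$ with couplings $|x-y|^{-\alpha}$, $1<\alpha\le2$, are chains with complete connections ($g$-measures). This happens if and only if $\beta\le\beta_c$. For $\alpha=2$ the magnetization is positive at $\beta_c$. The two distinct pure phases of the critical inverse-square model are therefore $g$-measures for one and the same continuous, positive and attractive $g$-function. The main step is to show that at $\beta_c$ this model is disordered on a half-line, although it is ordered on the line. As an auxiliary result we bound the influence of boundary conditions on its pair correlations by a power of the distance, at every temperature.
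\end{abstract}

\section{Introduction}

A random sequence indexed by $\Z$ can be described by the law of a letter given its past, or by the law of a finite word given its past and its future. When these laws are continuous and positive, the first description gives the chains with complete connections and the second gives the Gibbs measures. Fern\'andez and Maillard (2004) constructed maps between the two descriptions, under hereditary uniqueness hypotheses. Their work raises two questions. Where exactly does the correspondence end? Can it survive a phase transition?

It is now known that neither class contains the other. Fern\'andez, Gallo and Maillard (2011) found a non-Gibbsian $g$-measure, and Berghout, Fern\'andez and Verbitskiy (2019) characterized the Gibbsian ones. In the other direction the test case has been the Dyson model, with couplings $|x-y|^{-\alpha}$. Its Gibbs measure is a $g$-measure in the Dobrushin regime, and for $\alpha>3/2$, $\beta<\beta_c$ (Johansson, \"Oberg and Pollicott, 2023; see also van Enter et al., 2024). Bissacot et al.\ (2018) proved that its phases are not $g$-measures at low temperature when $3-\log_23<\alpha<2$. Their argument does not cover $\alpha=2$. On the side of chains, non-uniqueness has been obtained for $g$-functions designed for that purpose (Bramson and Kalikow, 1993; Hulse, 2006; Berger, Hoffman and Sidoravicius, 2018), and for non-stationary kernels indexed by a half-line (Fern\'andez and Maillard, 2007).

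We answer both questions for the Dyson model. For all $1<\alpha\le2$ the correspondence holds exactly when $\beta\le\beta_c$ (Theorem \ref{th:class}). For $\alpha=2$ this includes a point of phase coexistence: the plus and minus phases at $\beta_c$ are different chains with the same continuous transition probabilities (Theorem \ref{th:coex}). To our knowledge this is the first non-uniqueness of $g$-measures found in a standard model of statistical mechanics.

The problem reduces to the presence of order on a half-line (Theorem \ref{th:crit}). For $\alpha<2$, Berger, Johansson and \"Oberg (2025) showed that the line and the half-line have the same critical temperature. For $\alpha=2$ we show that the half-line is ordered if and only if $\beta>\beta_c$ (Theorem \ref{th:half}). The essential case is $\beta=\beta_c$, where the line is ordered (Thouless, 1969; Aizenman et al., 1988). The critical behaviour on the line has recently been studied by Bhattacharya (2026a,b), whose results we do not use.

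The following heuristic guided the proof. The renormalization flow of Anderson, Yuval and Hamann (1970) and Kosterlitz (1976) predicts that at $\beta_c$ a domain wall of scale $2^j$ has probability $y_j\asymp1/j$. Two walls are needed to isolate a bulk site, and $\sum y_j^2<\infty$. One wall isolates the end of a half-line, and $\sum y_j=\infty$. The margin is logarithmic, so walls must be estimated up to constant factors. We do not construct the flow. We assume that the half-line is ordered, and derive inequalities between walls and finite clusters which force the state to be supercritical.

\section{Notation and preliminary definitions}

Let $\Omega=\{-1,1\}^\Z$ and $\N=\{0,1,\dots\}$. Intervals are sets of integers. We write $J_{xy}=J(|x-y|)$, $K_{xy}=\beta J_{xy}/2$ and $J(A,B)=\sum_{x\in A,\,y\in B}J_{xy}$. The specification is
\[
\gamma_\Lambda(\sigma_\Lambda\mid\sigma_{\Lambda^c})\;\propto\;\exp\Bigl(\sum_{\{x,y\}\cap\Lambda\ne\emptyset}K_{xy}\sigma_x\sigma_y\Bigr),
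\]
and the \textbf{Dyson model} is the case $J(n)=n^{-\alpha}$, $1<\alpha\le2$. Expectations in a finite set $V$ with free and plus boundary conditions are denoted $\av{\cdot}^0_V$ and $\av{\cdot}^+_V$, and $\mu^\pm$ are the maximal and minimal Gibbs measures. Put
\[
m_\ell=\av{\sigma_0}^+_{[-\ell,\ell]},\qquad \theta=\lim_\ell m_\ell,\qquad G(r)=\mu^+(\sigma_0\sigma_r),\qquad \beta_c=\inf\{\beta:\theta(\beta)>0\}.
\]
Let $\av{\cdot}^{0,+}_M$ refer to the model on $[0,M)$ in which the negative sites are deleted and the spins in $[M,\infty)$ are plus. The \textbf{boundary magnetization} is the decreasing limit
\[
\theta_b=\lim_M\av{\sigma_0}^{0,+}_M\;\le\;\theta .
\]

\begin{defi}
A \textbf{$g$-function} is a continuous function $g(\sigma_0\mid\sigma_{-\infty}^{-1})>0$ whose sum over $\sigma_0$ is one. A measure $\mu$ on $\Omega$ is a \textbf{chain} consistent with $g$ if $\mu(\sigma_i\mid\sigma_{-\infty}^{i-1})=g(\sigma_i\mid\sigma_{-\infty}^{i-1})$ almost surely, for all $i$. A shift-invariant chain is a \textbf{$g$-measure}. The function $g$ is \textbf{attractive} if $g(+1\mid\cdot)$ is nondecreasing.
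\end{defi}

In the terminology of Fern\'andez and Maillard, $g$ is a shift-invariant, continuous and non-null left-interval specification.

We use the random-cluster representation, with $p_e=1-e^{-\beta J_e}$ for each pair $e$ of sites. For finite $V$, the free measure $\phi^0_V$ gives to a set $\omega$ of open edges inside $V$ the weight $2^{\#\text{clusters}}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e)$. The wired measure $\phi^1_V$ is defined on the edges meeting $V$, with $V^c$ identified to one vertex. Their limits on $\Z$ are $\phi^0$ and $\phi^1$. On $\N$, let $\psi^0=\lim_M\phi^0_{[0,M)}$, and let $\psi^1$ be the limit obtained by wiring $[M,\infty)$ and deleting the negative sites. We write $\omega_V$ for the configuration of the edges with both ends in $V$, and $\Cl(x)$ for the cluster of $x$.

\begin{defi}
A site $x$ is \textbf{$\ell$-heavy} if it is connected to a site outside $[x-\ell,x+\ell]$. Put $\ell_r=\lfloor r^{1/8}\rfloor$. An interval of length $r$ is \textbf{crowded} if more than $(m_{\ell_r}+3r^{-1/8})\,r$ of its sites are $\ell_r$-heavy.
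\end{defi}

The positive constants $c,C$ may change from line to line. They may depend on $\beta$ and on parameters already fixed, but never on a length scale.

\section{Preliminary results}

We list the known results that will be used, starting with the phase diagram of the Dyson model.
\begin{itemize}
\item One has $0<\beta_c<\infty$ (Dyson, 1969; Fr\"ohlich and Spencer, 1982).
\item If $\alpha<2$, then $\theta(\beta_c)=0$ (Aizenman, Duminil-Copin and Sidoravicius, 2015), and $\theta_b>0$ for $\beta>\beta_c$ (Berger, Johansson and \"Oberg, 2025).
\item If $\alpha=2$, then $\beta\theta^2\ge1$ for all $\beta\ge\beta_c$ (Aizenman et al., 1988).
\end{itemize}
Besides the Griffiths and FKG inequalities, we need three facts on finite ferromagnets with fixed pair couplings. A subscript indicates the external field.
\begin{itemize}
\item \textbf{Ding, Song and Sun} (2023). For any field $a$ and any $h\ge0$,
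\begin{equation}\label{DSS}
\av{\sigma_x}_{a+h}-\av{\sigma_x}_{a-h}\le2\av{\sigma_x}_h .
\end{equation}
\item \textbf{Lebowitz} (1977). If $|a|\le h$, then $|\av{\sigma_x}_a|\le\av{\sigma_x}_h$ and
\begin{equation}\label{Leb}
\av{\sigma_x\sigma_y}_h-\av{\sigma_x\sigma_y}_a\ge\bigl|\av{\sigma_x}_h\av{\sigma_y}_a-\av{\sigma_y}_h\av{\sigma_x}_a\bigr| .
\end{equation}
\item \textbf{Lee and Yang} (1952). The partition function is nonzero when all fields have positive real part.
\end{itemize}

For random-cluster measures we refer to Aizenman et al.\ (1988) and Grimmett (2006). They increase with $\beta$ and when edges are added. Spins are obtained by giving independent uniform signs to the clusters, except that the wired cluster is plus. Given the spins, the edges whose ends agree are open independently with probabilities $p_e$, and the others are closed. In particular $\av{\sigma_x\sigma_y}=P(x\con y)$, an edge $e=\{x,y\}$ is open with probability $p_e(1+\av{\sigma_x\sigma_y})/2$, and
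\[
\theta=\phi^1(0\con\infty),\qquad\theta_b=\psi^1(0\con\infty).
\]
Under $\phi^1$ there is at most one infinite cluster (Gandolfi, Keane and Newman, 1992). The following properties hold after conditioning on the states of any set of edges.
\begin{itemize}
\item[(P1)] The remaining edges satisfy the FKG inequality. Given all the others, each of them is open with probability in $[p_e/2,p_e]$.
\item[(P2)] If no edge inside $V$ was conditioned on, $\omega_V$ dominates the free measure on $V$. If no edge meeting a finite set $V$ was conditioned on, these edges are dominated by $\phi^1_V$. So $x$ is $\ell$-heavy with probability at most $m_\ell$ if no edge meeting $[x-\ell,x+\ell]$ was conditioned on.
\item[(P3)] Let $A,A'$ be disjoint sets, each connected by edges conditioned to be open. If no edge between them was conditioned on, all these edges are closed with probability at most $2e^{-\beta J(A,A')}$.
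\end{itemize}

If edges are open independently with probabilities $\pi_e$, $A$ is an increasing event and $E$ is a finite set of edges, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{Russo}
\sum_{e\in E}\pi_e\,P(e\text{ is closed and pivotal for }A)=\operatorname{cov}\Bigl(\one_A,\sum_{e\in E}\omega_e\Bigr)\le\frac12\Bigl(\sum_{e\in E}\pi_e\Bigr)^{1/2}.
\end{equation}

Finally we recall random currents (Aizenman, 1982), on a finite graph in which fields are represented by edges to a ghost vertex $\gh$, with $\sigma_\gh=1$. A current $\mathbf n$ has weight $w(\mathbf n)=\prod_eK_e^{\mathbf n_e}/\mathbf n_e!$, and $\partial\mathbf n$ is its set of vertices of odd degree. For an even set $A$ let
\[
\mathbb M^A(\cdot)=\Bigl(\sum_{\partial\mathbf n=\emptyset}w(\mathbf n)\Bigr)^{-2}\sum_{\partial\mathbf n_1=A,\ \partial\mathbf n_2=\emptyset}w(\mathbf n_1)w(\mathbf n_2)\,\one[\,\cdot\,].
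\]
This measure has mass $\av{\sigma_A}\le1$. Connections refer to the edges on which $\mathbf n_1+\mathbf n_2>0$. The switching lemma gives
\begin{equation}\label{switch}
\mathbb M^\emptyset(x\con y)=\av{\sigma_x\sigma_y}^2,\qquad
\av{\sigma_x\sigma_y\sigma_z}-\av{\sigma_x\sigma_y}\av{\sigma_z}=\mathbb M^{\{x,y,z,\gh\}}(z\ncon\gh).
\end{equation}

\section{Main results}

\begin{theo}[coexisting chains]\label{th:coex}
Let $\alpha=2$ and $\beta=\beta_c$. There is an attractive $g$-function, invariant under the spin flip, with which every Gibbs measure is consistent, in both directions of time. In particular $\mu^+$ and $\mu^-$ are two distinct ergodic $g$-measures for this function.
\end{theo}

\begin{theo}[classification]\label{th:class}
Let $1<\alpha\le2$. If $\beta\le\beta_c$, all Gibbs measures of the Dyson model are chains, with a common $g$-function. If $\beta>\beta_c$, none of them is a chain.
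\end{theo}

Both theorems follow from the next two.

\begin{theo}[specification $\rightsquigarrow$ chain]\label{th:crit}
Let $J$ be positive, nonincreasing and summable. The following are equivalent.
\begin{itemize}
\item[(i)] Some Gibbs measure is a chain.
\item[(ii)] For every configuration fixed on the negative sites, $\gamma$ has a unique Gibbs measure on $\N$.
\item[(iii)] $\theta_b=0$.
\end{itemize}
In that case every Gibbs measure is consistent with the attractive, flip-invariant $g$-function
\begin{equation}\label{gdef}
g(\sigma_0\mid\xi_{-\infty}^{-1})=\lim_{M\to\infty}\gamma_{[0,M)}(\sigma_0\mid\xi).
\end{equation}
\end{theo}

\begin{theo}[order on the half-line]\label{th:half}
Let $\alpha=2$. Then $\theta_b(\beta)>0$ if and only if $\beta>\beta_c$.
\end{theo}

\begin{rema}
Condition (ii) is hereditary uniqueness over half-lines, and \eqref{gdef} is the map of Fern\'andez and Maillard (2004). For these ferromagnets their sufficient condition is thus also necessary. Theorem \ref{th:coex} shows that it does not imply uniqueness on $\Z$. To conclude that the resulting chain is unique, one must include $\Z$ among the sets on which uniqueness is assumed.
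\end{rema}

\begin{rema}
Since $\theta_b$ is right-continuous in $\beta$, for $\alpha=2$ it tends to zero as $\beta\downarrow\beta_c$, while $\theta\ge\beta^{-1/2}$. The transition is continuous at the boundary and discontinuous in the bulk.
\end{rema}

\section{Proofs}

\subsection{Specification $\rightsquigarrow$ chain}

\begin{proof}[Proof of Theorem \ref{th:crit}]
\textbf{(iii)$\Rightarrow$(ii).} A fixed past acts on $[0,M)$ as an external field. By \eqref{DSS}, the magnetizations at $x$ under the plus and minus futures differ by at most $2\av{\sigma_x}^{0,+}_M$. This tends to zero, because $\av{\sigma_0}^{0,+}_M\ge\tanh(K_{0x})\av{\sigma_x}^{0,+}_M$ for $x\neq0$ by Griffiths' inequalities. The maximal and minimal Gibbs measures on $\N$ thus have the same one-site marginals, and so they coincide.

\textbf{(ii)$\Rightarrow$(i).} With the plus future, $\gamma_{[0,M)}(\sigma_0=1\mid\xi)$ decreases in $M$, and with the minus future it increases. Both sequences consist of continuous functions of the past, and by (ii) they have the same limit. So the limit \eqref{gdef} exists, does not depend on the future, and is continuous. It inherits positivity, monotonicity and symmetry from $\gamma$. For any Gibbs measure, the conditional probability of $\sigma_0=1$ given the past lies between the two sequences, hence equals $g$. The same holds at every site.

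\textbf{(i)$\Rightarrow$(iii).} Let the Gibbs measure $\mu$ be consistent with $g$, and let $\nu$ be $\mu^+$ or $\mu^-$. Since $J([1,n],[1,n]^c)=o(n)$ and $\log g$ is continuous, we have uniformly in $\sigma$
\[
\nu(\sigma_1^n)=e^{o(n)}\mu(\sigma_1^n)=e^{o(n)}\prod_{i=1}^ng(\sigma_i\mid\sigma_{-\infty}^{i-1}).
\]
Take logarithms, integrate against $\nu$ and divide by $n$. This gives $\int\log\nu(\sigma_0\mid\sigma_{-\infty}^{-1})\,d\nu=\int\log g\,d\nu$. By the equality case of Jensen's inequality, $\nu$ is consistent with $g$ (this is the argument of Ledrappier, 1974). As in Bissacot et al.\ (2018), consider the event $A_n$ that $\sigma_y=(-1)^y$ on $[-n,-1]$. By continuity of $g$,
\begin{equation}\label{alt}
\mu^+(\sigma_0\mid A_n)-\mu^-(\sigma_0\mid A_n)\longrightarrow0,
\end{equation}
where the two terms are conditional expectations.

These conditional measures are limits of models on $[-M,M]\setminus[-n,-1]$ with fields $a\pm h$. Here $h\ge0$ comes from the boundary condition and $a_x=\sum_{y=-n}^{-1}(-1)^yK_{xy}$. As $J$ is monotone, $\|a\|_1\le\beta\sum_kJ(k)$. Let $\sigma,\tau$ be independent with fields $h$ and $-h$. Then
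\[
\av{\sigma_0}_{a+h}-\av{\sigma_0}_{a-h}=\frac{E[(\sigma_0-\tau_0)\,e^{a\cdot(\sigma+\tau)}]}{E[e^{a\cdot(\sigma+\tau)}]} .
\]
Given $\sigma+\tau$, the variables $(\sigma_x-\tau_x)/2$ form, on $\{\sigma\ne\tau\}$, a ferromagnet in a nonnegative field. So $E[\sigma_0-\tau_0\mid\sigma+\tau]\ge0$, and the ratio is at least $2e^{-4\|a\|_1}\av{\sigma_0}_h\ge2e^{-4\|a\|_1}\theta_b$. With \eqref{alt} this gives $\theta_b=0$.
\end{proof}

\subsection{Clusters in the inverse-square model}

From here to the end of the proof of Theorem \ref{th:half}, $\alpha=2$ and $\theta>0$. Theorem \ref{th:mix} in the appendix shows that $\phi^0=\phi^1$, and we denote this measure by $\phi$.

\begin{lemm}
One has $\psi^0=\psi^1$. We denote this measure by $\psi$.
\end{lemm}
\begin{proof}
Let $Z^0_M$ and $Z^{0,+}_M$ be the partition functions of $\av{\cdot}^0_{[0,M)}$ and $\av{\cdot}^{0,+}_M$. Summing over the leftmost spin shows that, in each case, $Z_{M+1}/Z_M$ converges to
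\[
\Bigl\langle2\cosh\sum_{y\ge1}K_{0y}\sigma_y\Bigr\rangle=2\prod_{y\ge1}\cosh K_{0y}\sum_{|A|\text{ even}}\av{\sigma_A}\prod_{y\in A}\tanh K_{0y},
\]
computed in the corresponding limit state on $[1,\infty)$. The two limits are equal, since $\log(Z^{0,+}_M/Z^0_M)=o(M)$. Each $\av{\sigma_A}$ is at least as large in the plus state, so all even correlations agree. Hence the ordered measures $\psi^0\le\psi^1$ have the same edge marginals, and they coincide.
\end{proof}

\begin{lemm}\label{crowd}
Under $\phi$, and under any measure dominated by $\phi$, an interval of length $r$ is crowded with probability at most $Cr^{-1/5}$.
\end{lemm}
\begin{proof}
Put $\ell=\ell_r$ and cut the interval into blocks of length $\lfloor\sqrt r\rfloor$. Discard the remainder and the sites within distance $\ell$ of the end of a block, $O(r^{5/8})$ sites in all. A remaining heavy site either is heavy using only edges inside its block, or lies within distance $\ell$ of an open edge leaving the block. By (P2), the number of sites of the first kind is dominated by a sum of independent block variables, with mean at most $m_\ell r$ and variance at most $r^{3/2}$. By (P1), the number of sites of the second kind has mean $O(r^{5/8}\log r)$. Apply the inequalities of Chebyshev and Markov with deviation $r^{7/8}$.
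\end{proof}

The next three lemmas show that a cluster of too low density can be stopped at bounded cost. They rest on a second-moment estimate of the kind used for random coverings (Shepp, 1972).

\begin{lemm}\label{second}
Let $s$ run, in increasing or in decreasing order, through an interval of length at most $r$. Let $\F_s$ be a filtration in this order, $\Gamma_s\in\F_s$, let $q_s>0$ be $\F_s$-measurable with $1/q_s$ bounded, and let $A_s$ be events. Suppose that for some $\lambda<1$, on $\Gamma_s$ and for every $s'$ not earlier than $s$,
\[
P(A_s\mid\F_s)\ge q_s,\qquad E[\one_{A_s}q_{s'}^{-1}\mid\F_s]\le C\Bigl(\frac r{1+|s-s'|}\Bigr)^\lambda P(A_s\mid\F_s).
\]
Then $P\bigl(\bigcup_s(\Gamma_s\cap A_s)\bigr)\ge cr^{-1}\sum_sP(\Gamma_s)$.
\end{lemm}
\begin{proof}
Let $X=\sum_s\one_{\Gamma_s\cap A_s}/q_s$. The first hypothesis gives $EX\ge\sum_sP(\Gamma_s)$. The second, summed over $s'$, gives $EX^2\le Cr\,EX$. Now use $P(X>0)\ge(EX)^2/EX^2$.
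\end{proof}

Fix the constants
\[
\eta=\min(\theta,1/\beta)/16,\qquad\delta=\eta/100,\qquad\eps_0=\delta/8 .
\]

\begin{lemm}\label{sparse}
Let $(P,V)$ be $(\phi,\Z)$ or $(\psi,\N)$. Let $x\in V$, $|x|\le a<b$ and $b-a\ge\eps b$. Let $B_s$ be the cluster of $x$ in $\omega_{V\cap[-s,s]}$. For every event $F$ determined by $\omega_{V\cap[-a,a]}$,
\[
P\bigl(F,\ |B_b\setminus[-a,a]|\le\eta(b-a)\bigr)\le C_\eps\,P\bigl(F,\ \Cl(x)\subset[-b,b]\bigr).
\]
\end{lemm}
\begin{proof}
Let $\F_s$ be generated by $\omega_{V\cap[-s,s]}$, for $a+(b-a)/4\le s\le b$. Let $\Gamma_s$ be the event that $F$ holds and that
\[
\#\{z\in B_s:|z|>s-u\}\le2\eta u\qquad\text{for }1\le u\le s-a .
\]
On the event on the left of the statement, the walk $s\mapsto2\eta(s-a)-\#\{z\in B_b:a<|z|\le s\}$ gains at least $\eta(b-a)$ between $a$ and $b$. Its upward steps are at most $2\eta$, so it is at its running maximum at least $(b-a)/2$ times. Hence at least $(b-a)/4$ of the events $\Gamma_s$ occur.

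Let $A_s$ be the event that no edge from $B_s$ to $V\setminus[-s,s]$ is open. Put $q_s=\exp(-\beta J(B_s,V\setminus[-s,s]))$, so that $P(A_s\mid\F_s)\ge q_s$ by (P1). On $A_s$ we have $\Cl(x)=B_s=B_{s'}$ for all $s'\ge s$. On $\Gamma_s$, summation by parts gives
\[
J(B_s,V\setminus[-s',s'])\le\sum_{z\in B_s}\frac4{1+s'-|z|}\le8\eta\log\frac b{1+s'-s}+C_\eps .
\]
Lemma \ref{second} applies with $r=b$ and $\lambda=8\eta\beta\le1/2$.
\end{proof}

For $I=[z,z+r)$, let $R(I)$ be the set of sites of $I$ joined to $[z+r,\infty)$ by an open path in $[z,\infty)$. Define a \textbf{deficit} and a \textbf{wall} in $I$ by
\[
D(I)=\{|R(I)|\le(\theta-\delta)r\},\qquad T(I)=\{R(I)\cap[z,z+\eps_0r)=\emptyset\}.
\]
Both events are decreasing, and both are determined by the edges whose left end is in $I$.

\begin{lemm}\label{deficit}
Suppose $\beta\theta^2\le1$. For $P=\phi$ or $\psi$, $I=[0,r)$ and large $r$, we have $P(D(I))\le CP(T(I))$.
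\end{lemm}
\begin{proof}
Put $\rho=\theta-\delta/2$, and fix $\ell$ such that $\lambda:=\beta m_\ell\rho<1$. Let $s$ decrease from $(1-\eps_0)r$ to $2\eps_0r$. Let $\F_s$ be generated by $\omega_{[s,\infty)}$, and let $B_s$ consist of $[r,\infty)$ and the sites joined to it in $\omega_{[s,\infty)}$. Define
\[
\Gamma_s=\bigl\{|B_s\cap[s,s+u)|\le\rho u\text{ for }1\le u\le r-s\bigr\}.
\]
On $D(I)$, the walk $s\mapsto\rho(r-s)-|R(I)\cap[s,r)|$ gains at least $\delta r/4-1$ as $s$ goes from $r$ down to $2\eps_0r$. Counting its running maxima, and discarding those with $s>(1-\eps_0)r$, we see that at least $\delta r/9$ of the $\Gamma_s$ occur. On $\Gamma_s$, summation by parts gives
\begin{equation}\label{Jbound}
J(B_s,[0,s'))\le\rho\log\frac r{1+s-s'}+C\qquad(s'\le s).
\end{equation}

Let $Y=[\eps_0r+\ell,s-\ell)$, and consider the edges $e=\{y,x\}$ with $0\le y<s$ and $x\in B_s$. Call $e$ \emph{active} if it is open and either $y\notin Y$ or $y$ is $\ell$-heavy in $\omega\setminus e$. Let $A_s$ be the event that no such edge is active. On $A_s$, the set $R(I)$ is contained in the union of $B_s$ and of the windows $[y-\ell,y+\ell]$ around the left ends of the open edges $e$. These windows lie in $[\eps_0r,s)$, so $A_s\subset T(I)$.

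Given $\F_s$, an edge with $y\in Y$ is active with probability at most $m_\ell p_e$, by (P1) and (P2). Also $1-m_\ell p_e\ge e^{-\beta m_\ell J_e}$ by convexity, and $J([s,\infty),[0,s)\setminus Y)\le C$. The FKG inequality gives
\[
P(A_s\mid\F_s)\ge q_s:=c\exp\bigl(-\beta m_\ell J(B_s,[0,s))\bigr).
\]
For $s'\le s$, the description of $R(I)$ on $A_s$ shows that
\[
J(B_{s'},[0,s'))\le J(B_s,[0,s'))+Q,\qquad Q=\sum_{e=\{y,x\}}\frac{C\,\omega_e}{1+|y-s'|}.
\]
The variable $Q$ is increasing and $A_s$ is decreasing. So, by (P1),
\[
E[\one_{A_s}e^{\beta Q}\mid\F_s]\le P(A_s\mid\F_s)\exp\Bigl(\sum_{y<s}\frac C{(s-y)(1+|y-s'|)}\Bigr)\le CP(A_s\mid\F_s).
\]
Together with \eqref{Jbound}, this is the second hypothesis of Lemma \ref{second}.
\end{proof}

\subsection{Order on the half-line forces a strict inequality}

\begin{prop}\label{strict}
If $\theta_b>0$, then $\beta\theta^2>1$.
\end{prop}
\begin{proof}
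Suppose that $\theta_b>0$ and $\beta\theta^2\le1$. Put
\[
\kappa(r)=\phi(T([0,r))),\qquad\kappa_+(r)=\psi(T([0,r))),\qquad d_k=m_{2^k}-\theta .
\]
Let $P_z$ be the event that $z$ is in an infinite cluster of $\omega_{[z,\infty)}$. By (P2), it has probability at least $\theta_b$ given the edges whose left end is smaller than $z$.

\medskip\noindent\textbf{Step 1: walls on the half-line are summable.} The event $T([0,2^j))\cap P_{2^j}$ has $\psi$-probability at least $\theta_b\kappa_+(2^j)$. It excludes $T([0,2^{j'}))$ whenever $2^j<\eps_02^{j'}$. So a configuration belongs to a bounded number of these events, and
\begin{equation}\label{step1}
\sum_j\kappa_+(2^j)<\infty .
\end{equation}

\medskip\noindent\textbf{Step 2: walls on the line are rare.} We claim that, for large $r$,
\begin{equation}\label{step2}
\kappa(r)\le Ct,\qquad\text{where }t=m_{\ell_r}-\theta+r^{-1/8}.
\end{equation}
We extend a wall to larger scales by closing the edges whose two ends are both well connected, as in Aizenman and Newman (1986). Work under $\psi$. Put $\ell=\ell_r$, $n=\lfloor e^{1/t}\rfloor$ and $I_i=[ir,(i+1)r)$, and let $1\le i\le n$.

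Let $H_i$ be the set of sites of $[(i+1)r,\infty)$ in infinite clusters of $\omega_{[ir,\infty)}$. For $k\ge1$ and $y\in I_{i+k}$ we have $J(y,[0,ir))\le w_k/r$, where $w_k=\min(1/k,i/k^2)$ and $\sum_kw_k\le\log i+2$. Lemma \ref{crowd} gives $E(|H_i\cap I_{i+k}|/r-m_\ell)_+\le Cr^{-1/8}$, and $r^{-1/8}\log n\le1$. Hence there is a constant $C_0$ such that the decreasing event
\[
Q_i=\{J(H_i,[0,ir))\le m_\ell\log i+C_0\}
\]
has probability at least $1-\theta_b/2$. By FKG, $\psi(T(I_i)\setminus Q_i)\le\psi(T(I_i))\theta_b/2$. Since $\psi$ is dominated by $\phi$, we get
\begin{equation}\label{TPQ}
\psi\bigl(T(I_i)\cap P_{(i+1)r}\cap Q_i\bigr)\ge\theta_b\,\kappa(r)/2 .
\end{equation}

The event in \eqref{TPQ} is determined by $\omega_{[ir,\infty)}$. Let $U_i$ be the event that there is no open edge $e=\{x,y\}$ with $x<ir$ of either of the following kinds:
\begin{itemize}
\item[(a)] $y\in[ir+\eps_0r,(i+1)r)$;
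\item[(b)] $y\in H_i$, and $x$ is within distance $\ell$ of $r\Z$ or is $\ell$-heavy in $\omega\setminus e$.
\end{itemize}
The edges in (a) have bounded total coupling. Those in (b) with $x$ near $r\Z$ have total coupling at most $C(\ell/r)(1+\log n)\le C$. Each other edge in (b) occurs with conditional probability at most $m_\ell p_e$. As in Lemma \ref{deficit}, the FKG inequality gives, on $Q_i$,
\[
\psi(U_i\mid\omega_{[ir,\infty)})\ge c\exp\bigl(-\beta m_\ell J(H_i,[0,ir))\bigr)\ge c\,i^{-\beta m_\ell^2}\ge c/i .
\]
In the last inequality we used $\beta m_\ell^2\le1+Ct$ and $i^t\le e$. So $E_i=T(I_i)\cap P_{(i+1)r}\cap U_i$ has probability at least $c\kappa(r)/i$.

On $E_i$, no site $z\in r\Z\cap[0,ir)$ is connected to infinity. Indeed, take an infinite self-avoiding open path from $z$, and let $e=\{x,y\}$ be its last edge with an end $x<ir$. Then $y$ is in an infinite cluster of $\omega_{[ir,\infty)}$. The wall $T(I_i)$ and condition (a) exclude $y\in I_i$, so $y\in H_i$. As $x$ is joined to $z$ without using $e$, this edge is of kind (b), which is impossible. Therefore $E_i\cap E_{i'}=\emptyset$ for $i'\le i-2$. Summing over $i\le n$ gives $c\kappa(r)\log n\le2$, which is \eqref{step2}.

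\medskip\noindent\textbf{Step 3: a large finite cluster costs two walls.} We claim that
\begin{equation}\label{step3}
d_k\le C2^{-ck}+C\sum_{j\ge ck}\kappa(2^j)\,\kappa_+(2^j).
\end{equation}
Work under $\phi$, and take $k$ large. Let $\Lambda_j=[-2^j,2^j]$, and let $B^j$ be the cluster of $0$ in $\omega_{\Lambda_j}$. Call the scale $j$ \emph{dense} if $|B^j|>\eta2^{j-1}$.

We first treat clusters with no dense scale. For $j\ge k/2$, let $N_j$ be the event that no scale in $[k/2,j]$ is dense. Put
\[
v_j=\phi(N_j,\ \Cl(0)\not\subset\Lambda_j),\qquad F=N_j\cap\{B^{j+1}\not\subset\Lambda_j\}.
\]
Every $z\in\Lambda_j$ satisfies $J(z,\Lambda_{j+1}\setminus\Lambda_j)\ge cJ(z,\Lambda_j^c)$. Conditioning on $\omega_{\Lambda_j}$ and using (P1), we get $\phi(F)\ge cv_j$. Lemma \ref{sparse} with $a=2^{j+1}$ and $b=2^{j+2}$ gives
\[
\phi(F)\le\phi(F,\ j+2\text{ is dense})+C\phi(F,\ \Cl(0)\subset\Lambda_{j+2})\le C(v_j-v_{j+2}).
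\]
Hence $v_{j+2}\le(1-c)v_j$, and $v_k\le C2^{-ck}$.

If $\Cl(0)$ is finite and has a dense scale in $[k/2,\infty)$, it has a last one, say $j$. Apply Lemma \ref{sparse} with $a=2^j$, $b=2^{j+1}$ and the event that $j$ is dense. We obtain
\begin{equation}\label{droplets}
\phi(0\text{ is }2^k\text{-heavy})-\theta\le C2^{-ck}+C\sum_{j\ge k/2}\phi(\Delta_j),
\end{equation}
where $\Delta_j=\{\Cl(0)\subset\Lambda_{j+1},\ |\Cl(0)|>\eta2^{j-1}\}$.

Put $r=2^{j+3}$ and $u=\lfloor\eta r/64\rfloor$. On $\Delta_j$ the cluster has more than $4u$ sites. So there is $z\in u\Z\cap[-r/4,r/4]$ such that each of $I^-=[z-r,z)$ and $I^+=[z,z+r)$ contains at least $u$ sites of $\Cl(0)$. The number of possible values of $z$ is bounded. The sites of $\Cl(0)\cap I^+$ are $\ell_r$-heavy and are not in $R(I^+)$. All but at most $\ell_r$ sites of $R(I^+)$ are also $\ell_r$-heavy. Unless $I^+$ is crowded, it follows that
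\[
|R(I^+)|\le(m_{\ell_r}+3r^{-1/8})r+\ell_r-u\le(\theta-\delta)r .
\]
Thus $D(I^+)$ occurs. Likewise its mirror image occurs in $I^-$, unless $I^-$ is crowded. The mirror event depends only on $\omega_{(-\infty,z)}$. Given that configuration, $\omega_{[z,\infty)}$ dominates a translate of $\psi$. By Lemmas \ref{crowd} and \ref{deficit},
\begin{equation}\label{twowalls}
\phi(\Delta_j)\le Cr^{-1/5}+C\,\phi(D([0,r)))\,\psi(D([0,r)))\le Cr^{-1/5}+C\kappa(r)\kappa_+(r).
\end{equation}

Finally let $L=2^k$ and $\ell=2^{\lfloor k/100\rfloor}$, and couple $\phi\le\phi^1_{[-L,L]}$. Consider the edges meeting $[-\ell,\ell]$. Those longer than $\ell^3$ are all closed, except with probability $C\ell^{-2}$. There are $O(\ell^4)$ others, and by Theorem \ref{th:mix} each differs in the two configurations with probability at most $C\ell^{3/2}L^{-1/9}$. Hence
\[
m_L\le\phi^1_{[-L,L]}(0\text{ is }\ell\text{-heavy})\le\phi(0\text{ is }\ell\text{-heavy})+C2^{-ck}.
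\]
Now \eqref{droplets}, with $\lfloor k/100\rfloor$ in place of $k$, and \eqref{twowalls} give \eqref{step3}.

\medskip\noindent\textbf{Step 4: conclusion.} The sequence $d_k$ is nonincreasing. Inserting \eqref{step2} in \eqref{step3} and using \eqref{step1}, we find $c\in(0,1)$ and $\eps_k\to0$ such that
\[
d_k\le\eps_k\,d_{\lfloor ck\rfloor}+C2^{-ck}.
\]
For large $k$ this gives $k^2d_k\le\frac12\max_{i<k}i^2d_i+C$. So $k^2d_k$ is bounded and $\sum_kd_k<\infty$. Setting to plus all spins outside the two windows of radius $\ell=\lfloor\sqrt r\rfloor$ around $0$ and $r$, we get $G(r)\le m_\ell^2+C\ell^2/r^2$. Hence $\sum_r(G(r)-\theta^2)_+/r<\infty$, and for $n\ge1$
\begin{equation}\label{Wn}
W_n:=\beta\sum_{0\le x\le n<y}J_{xy}G(y-x)\le\beta\theta^2\log n+C\le\log n+C .
\end{equation}

Consider two sourceless currents for the model $\av{\cdot}^{0,+}_M$. Let $O_n$ be the event that both vanish on all edges from $[0,n]$ to $(n,M)\cup\{\gh\}$. The probability of $O_n$ is a squared ratio of partition functions. By Jensen's inequality,
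\[
\mathbb M^\emptyset(O_n)=\Bigl(\Bigl\langle\exp\Bigl(-\sum_{0\le x\le n<y}K_{xy}\sigma_x\sigma_y\Bigr)\Bigr\rangle^{0,+}_M\Bigr)^2\ge\exp\Bigl(-\beta\sum_{0\le x\le n<y}J_{xy}\av{\sigma_x\sigma_y}^{0,+}_M\Bigr).
\]
Given $O_n$, the currents on $(n,M)\cup\{\gh\}$ are those of a translate of the half-line model. By \eqref{switch} they connect $n+1$ to $\gh$ with probability at least $\theta_b^2$. The events $O_n\cap\{n+1\con\gh\}$ are disjoint. Letting $M\to\infty$ and using Griffiths' inequalities, we obtain $\theta_b^2\sum_ne^{-W_n}\le1$. This contradicts \eqref{Wn}.
\end{proof}

\subsection{A finite-size criterion}

The next proof is a renormalization in the manner of Newman and Schulman (1986), with the overlapping blocks of Duminil-Copin, Garban and Tassion (2024).

\begin{prop}\label{finite}
Suppose that $\beta\theta^2>1$ and that
\begin{equation}\label{crit}
\liminf_{L\to\infty}L^{-2}\sum_{0\le x,y<L}\psi\bigl(x\con y\text{ in }[0,L)\bigr)\ge\theta^2 .
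\end{equation}
Then $\theta_b(\beta')>0$ for some $\beta'<\beta$.
\end{prop}
\begin{proof}
Let $X_LL$ be the size of the largest cluster of $\omega_{[0,L)}$. If $[0,L)$ is not crowded, then $X_L\le\theta+o(1)$, and the fraction of connected pairs is at most $\theta X_L+o(1)$. So \eqref{crit} implies that $X_L\to\theta$ in probability.

Choose $7\theta/8<\rho<\rho_0<\theta$ and $\beta_0<\beta$ with $\tau:=\beta_0\rho^2>1$. Put $\lambda=(\tau-1)/(2\tau)$ and
\[
N_k=2^kN_0,\qquad L_{k+1}=N_kL_k,\qquad\rho_{k+1}=\rho_k-2N_k^{-\lambda}.
\]
We take $N_0$ large, so that all $\rho_k\ge\rho$, and then $L_0$ even and much larger. An interval $I$ of length $L_k$ is \emph{good} if $\omega_I$ has a cluster of at least $\rho_kL_k$ sites, which we call \emph{big}. Let $u_k$ be the probability that $[0,L_k)$ is not good under $\psi_{\beta'}$. At $\beta'=\beta$ we have $u_0<N_0^{-3}$ for large $L_0$. This persists for some $\beta'\in[\beta_0,\beta)$, because $\psi$ is an increasing limit of finite-volume measures. We keep the notion of crowding defined at $\beta$, so that Lemma \ref{crowd} applies.

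Write $N=N_k$, $L=L_k$, and cover $[0,NL)$ by the blocks $I_i=[iL/2,iL/2+L)$, $0\le i\le2N-2$. Except with probability $CNL^{-1/5}$, none of the intervals $I_i\cup I_{i+1}$ is crowded. As $2\rho>7\theta/4>3\theta/2$, such an interval has no room for two disjoint big clusters. So big clusters are unique, and those of consecutive good blocks intersect. By (P2), two disjoint blocks fail to be good with total probability at most $4N^2u_k^2$.

Outside these two exceptional events, either all blocks are good, and then $[0,NL)$ is good, or there is a bad block $I_i$ such that all blocks other than $I_i,I_{i+1}$ are good. In the second case, the big clusters of $I_0,\dots,I_{i-1}$ lie in one cluster $A$ of $\omega_{[0,(i+1)L/2)}$. Those of $I_{i+2},\dots,I_{2N-2}$ lie in one cluster $A'$ of $\omega_{[(i+2)L/2,NL)}$. The set $A$ has at least $\rho_kL$ sites in each of the disjoint blocks $I_{i-1},I_{i-3},\dots$, and $A'$ has as many in each of $I_{i+2},I_{i+4},\dots$. These two lists contain $N-1$ blocks in total. If one list has at most $N^{1-\lambda}$ blocks, or if $A$ and $A'$ are joined, then $[0,NL)$ is good. If both lists are longer, then
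\[
J(A,A')\ge\rho^2\sum_{1\le j,j'\le N^{1-\lambda}}(j+j'+1)^{-2}\ge\rho^2(1-\lambda)\log N-C .
\]
Condition on $\omega_{I_i}$ and on the two configurations defining $A$ and $A'$. None of them contains an edge between $A$ and $A'$, so (P3) applies. Summing over $i$,
\[
u_{k+1}\le CN_k^{-(\tau-1)/2}u_k+4N_k^2u_k^2+CN_kL_k^{-1/5},
\]
with $C$ independent of $N_0$ and $L_0$. By induction, $u_k\le N_k^{-3}$ for all $k$.

By the Borel--Cantelli lemma, for all large $k$ every block $I_i$ is good and no $I_i\cup I_{i+1}$ is crowded. The big clusters of the intervals $[0,L_k)$ are then nested, so there is an infinite cluster. By FKG, $\theta_b(\beta')>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:half}}

\paragraph{(a) If $\theta_b>0$, then $\beta>\beta_c$.} By Propositions \ref{strict} and \ref{finite} it suffices to verify \eqref{crit}, since $\theta_b(\beta')>0$ implies $\beta'\ge\beta_c$.

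Given the edges with left end smaller than any $z$, an infinite cluster exists with probability at least $\theta_b$. By L\'evy's zero-one law it exists $\psi$-almost surely. By (P2), the probability that no site of $[x,x+n]$ is connected to infinity therefore tends to zero as $n\to\infty$, uniformly in $x$. Suppose that $x$ is $\ell$-heavy, that $\Cl(x)$ is finite, and that some $y\in[x,x+n]$ is connected to infinity. Then $x$ and $y$ are both $\ell$-heavy and are not connected in $[x-\ell,x+\ell]$. As $x\to\infty$, the measure $\psi$ seen from $x$ converges to $\phi$, by (P2) and $\phi^0=\phi^1$. Under $\phi$ the last event has vanishing probability as $\ell\to\infty$, because the infinite cluster is unique. Hence
\begin{equation}\label{far}
\lim_{\ell\to\infty}\limsup_{x\to\infty}\psi(x\text{ is }\ell\text{-heavy},\ |\Cl(x)|<\infty)=0,\qquad\liminf_{x\to\infty}\psi(x\con\infty)\ge\theta .
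\end{equation}

Fix $\eps>0$ and an integer $N$. Take $N$ consecutive windows $(a_{i-1},a_i]$ of length $w=\lfloor\eps L/N\rfloor$, with $a_N=L-1$. For $x\in[\eps L,(1-2\eps)L]$, let $F_x$ be the event that $x$ is $\ell$-heavy in $\omega_{[0,a_0]}$. Then $\psi(x\con\infty,\,F_x^c)\le C\ell/(\eps L)$. Call $x$ \emph{thick} if its cluster in $\omega_{[0,L)}$ has more than $\eta w$ sites in each window. Apply Lemma \ref{sparse} to $F_x$ in each window, and use \eqref{far}. Letting $L\to\infty$ and then $\ell\to\infty$, we find that
\[
\psi(x\con\infty,\ x\text{ is not thick})\longrightarrow0\qquad\text{uniformly in }x .
\]

Let $S$ be the event that two given sites $x,y$ are thick and are not connected in $[0,L)$. Let $E$ be the set of edges inside a single window and of length greater than $\eta w/4$. Then $\sum_{e\in E}p_e\le CN$. On $S$, the edges of $E$ between the two clusters have $\sum p_e\ge cN$, and they are closed and pivotal for $\{x\con y\text{ in }[0,L)\}$. The constants here do not depend on $N$ or $\eps$. Under $\phi^0_{[0,M)}$, the two clusters get the same spin with conditional probability at least $1/2$. Applying \eqref{Russo} given the spins, and letting $M\to\infty$, we obtain $\psi(S)\le CN^{-1/2}$. By FKG and \eqref{far},
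\[
\psi\bigl(x\con y\text{ in }[0,L)\bigr)\ge\theta^2-CN^{-1/2}-o(1)
\]
uniformly for $x,y\in[\eps L,(1-2\eps)L]$. Letting $N\to\infty$ and $\eps\to0$ proves \eqref{crit}.

\paragraph{(b) If $\beta>\beta_c$, then $\theta_b>0$.} Here $\beta\theta^2>\beta_c\theta(\beta_c)^2\ge1$, so again it suffices to verify \eqref{crit}. We follow the strategy of Bodineau (2005) for slabs, which combines a weak boundary field with the interface inequality of Lebowitz and Pfister (1981).

Fix $\eps>0$, and let $\Lambda=[0,L)$ and $\Lambda'=[\eps L,(1-\eps)L)$. Let $n$ be the largest power of $32$ below $L^{1/10}$, and put $H=(\log L)/n$. Cut $\Lambda'$ into blocks $I$ of length $n$, up to a remainder, and let $M_I$ be the average spin in $I$. In a field at most $H$, every magnetization is at most $\theta+o(1)$, since $H\to0$. Integrating in the field gives, for distinct blocks,
\begin{equation}\label{expmom}
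\av{L^{M_I}}^0_\Lambda\le L^{\theta+o(1)},\qquad\av{L^{M_I+M_{I'}}}^0_\Lambda\le L^{2\theta+o(1)} .
\end{equation}
Theorem \ref{th:mix} and $G\ge\theta^2$ give $\av{M_I^2}^0_\Lambda\ge\theta^2-o(1)$. With the first bound in \eqref{expmom}, this shows that $|M_I|\to\theta$ in probability, uniformly in $I$. It remains to compare the signs of two blocks.

Let $h_z=\beta_cJ(z,\Lambda^c)/2$, so that $\sum_{z\in\Lambda}h_z\le C\log L$. For any sequence $x_L\in\Lambda'$, let $f_L(t)$ be the magnetization at $x_L$ in $\Lambda$, at $\beta_c$, in the field $th$. We claim that $f_L(t)\to\theta(\beta_c)$ for every $t>0$; the argument is that of Messager, Miracle-Sol\'e and Pfister (1984). For $t\ge1$ and every $\ell$, Griffiths' inequalities give $\theta(\beta_c)\le f_L(t)\le m_\ell(\beta_c)+o(1)$. By the Lee--Yang theorem, $f_L$ is holomorphic for $\operatorname{Re}t>0$, and $\cosh s+f_L(t)\sinh s\ne0$ whenever $\operatorname{Re}s>0$. So all $f_L$ omit a fixed disc, and Vitali's theorem proves the claim.

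For $\beta'\in[\beta_c,\beta]$, consider two models on $\Lambda$ at inverse temperature $\beta'$. The first has field $(\beta'/\beta)H(\one_I+\one_{I'})+th$, and partition function $Z_+$. The second has field $(\beta'/\beta)H(\one_I-\one_{I'})$, and partition function $Z_-\le Z_+$. For large $L$ the claim gives $\av{\sigma_x}_+\ge\theta(\beta_c)/2$ on $\Lambda'$. Put $u_x=\av{\sigma_x}_-/\av{\sigma_x}_+\in[-1,1]$ and $U_s=\{x\in\Lambda':u_x>s\}$. By \eqref{Leb},
\begin{align*}
\frac d{d\beta'}\log\frac{Z_+}{Z_-}&\ge c\Bigl[\sum_{\{x,y\}\subset\Lambda'}J_{xy}|u_x-u_y|+H\sum_{x\in I}(1-u_x)+H\sum_{x\in I'}(1+u_x)\Bigr]\\
&=c\int_{-1}^1\bigl[J(U_s,\Lambda'\setminus U_s)+H|I\setminus U_s|+H|I'\cap U_s|\bigr]\,ds .
\end{align*}
The integrand is at least $c\log L$. This is clear if $|I\setminus U_s|$ or $|I'\cap U_s|$ is at least $n/4$. Otherwise, for each $q\in\{32,32^2,\dots,n\}$, slide a window of length $q$ from $I$ to $I'$. At some position exactly half of it is in $U_s$. So the edges with length in $(q/16,q]$ contribute at least $c$ to $J(U_s,\Lambda'\setminus U_s)$, and these ranges of lengths are disjoint.

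Thus $Z_-\le L^{-c}Z_+$ at $\beta'=\beta$, for large $L$, with $c$ independent of $t$. By \eqref{expmom}, for $\zeta>0$,
\[
\av{\one[M_I>\theta-\zeta,\ M_{I'}<-\theta+\zeta]}^0_\Lambda\le L^{-2(\theta-\zeta)}\frac{Z_-}{Z^0_L}\le L^{2\zeta+Ct-c+o(1)} .
\]
This tends to zero if $\zeta$ and $t$ are small. Hence $\av{M_IM_{I'}}^0_\Lambda\ge\theta^2-o(1)$, uniformly in $I$ and $I'$. Since $\psi(x\con y\text{ in }\Lambda)\ge\av{\sigma_x\sigma_y}^0_\Lambda$, summing over blocks and letting $\eps\to0$ proves \eqref{crit}. \qed

\subsection{Proof of Theorems \ref{th:coex} and \ref{th:class}}

For $\alpha<2$, the results quoted in Section 3 give $\theta_b\le\theta=0$ when $\beta\le\beta_c$, and $\theta_b>0$ when $\beta>\beta_c$. For $\alpha=2$ the same alternative for $\theta_b$ is Theorem \ref{th:half}. Theorem \ref{th:class} now follows from Theorem \ref{th:crit}.

Let $\alpha=2$ and $\beta=\beta_c$. Every Gibbs measure is consistent with \eqref{gdef}. So is its time reversal, which is again a Gibbs measure. The measures $\mu^\pm$ are shift-invariant and extremal, hence ergodic. They are distinct because $\mu^\pm(\sigma_0)=\pm\theta$ and $\theta\ge\beta_c^{-1/2}$. \qed

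\appendix
\section{Influence of the boundary on pair correlations}

The equality $\phi^0=\phi^1$ holds for very general Ising ferromagnets (Raoufi, 2020). We need a polynomial rate which remains valid at $\beta_c$. The proof reduces the problem to a count of the edges between two clusters, as in Aizenman, Kesten and Newman (1987).

\begin{theo}\label{th:mix}
Let $\alpha=2$ and $\beta>0$. If $1\le k\le L$ and the finite set $V$ contains $[-L,k+L]$, then
\[
0\le\av{\sigma_0\sigma_k}^+_V-\av{\sigma_0\sigma_k}^0_V\le Ck^{1/2}L^{-1/9}.
\]
In particular $\phi^0=\phi^1$.
\end{theo}
\begin{proof}
Let $\Lambda=[0,L+k)$ and $h_z=\sum_{y\notin\Lambda}K_{zy}$, and let $\av{\cdot}_t$ be the model on $\Lambda$ in the field $th$. For $0\le x<L$ write $y=x+k$. By Griffiths' inequalities, the difference in the statement is nonnegative and is at most $\av{\sigma_x\sigma_y}_1-\av{\sigma_x\sigma_y}_0$ for each such $x$. Averaging over $x$, it is at most
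\begin{equation}\label{interp}
\frac1L\int_0^1\sum_{z\in\Lambda}h_z\sum_{x=0}^{L-1}\bigl(\av{\sigma_x\sigma_y\sigma_z}_t-\av{\sigma_x\sigma_y}_t\av{\sigma_z}_t\bigr)\,dt .
\end{equation}

Fix $t$ and $z$. The terms with $z\in\{x,y\}$ contribute $O(1)$ to the inner sum. For the others we use \eqref{switch}. If $z\ncon\gh$, then by parity the cluster of $z$ contains exactly one of $x,y$, and the other is connected to $\gh$. Consider the case where it contains $x$, and condition on this cluster $S$. Outside $S$ the currents are independent, with sources $\{y,\gh\}$ and $\emptyset$. Removing these sources produces the factor $\av{\sigma_y}_{S^c}$, computed in the graph with $S$ deleted. So this case contributes
\[
\mathbb M^{\{x,z\}}\bigl(\one[y,\gh\notin S]\,\av{\sigma_y}_{S^c}\bigr)\le\mathbb M^{\{x,z\}}\bigl(\one[y,\gh\notin S]\,\av{\sigma_y}_{S^c}^2\bigr)^{1/2}=\mathbb M^{\{x,z\}}(z\ncon\gh,\ y\con\gh)^{1/2},
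\]
by Cauchy--Schwarz and the first identity in \eqref{switch}. Now condition on the cluster of $\gh$, and remove the sources $\{x,z\}$ in the same way. The contribution is at most $a_{xy}^{1/4}$, where
\[
a_{xy}=\mathbb M^\emptyset(x\con z,\ y\con\gh,\ z\ncon\gh).
\]
The other case contributes at most $a_{yx}^{1/4}$.

The sum $a_{xy}+a_{yx}$ is the probability that the edge $\{x,y\}$ is closed and pivotal for $\{z\con\gh\}$. Given the parities of both currents, the edges on which both are even are open independently, with probabilities $\tanh^2K_e$. All other edges are open. By \eqref{Russo},
\[
\sum_{x=0}^{L-1}(a_{xy}+a_{yx})\le\frac{\sqrt L}{2\tanh K_{0k}}\le Ck^2\sqrt L .
\]
By H\"older's inequality, the inner sum in \eqref{interp} is at most $CL^{3/4}(k^2\sqrt L)^{1/4}=Ck^{1/2}L^{7/8}$. Since $\sum_zh_z\le C\log(2L)$, the bound follows. The ordered measures $\phi^0\le\phi^1$ therefore have the same edge marginals, and they coincide.
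\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
M. Aizenman (1982). Geometric analysis of $\varphi^4$ fields and Ising models. \emph{Comm. Math. Phys.} 86.

M. Aizenman, J. Chayes, L. Chayes, C. Newman (1988). Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. \emph{J. Stat. Phys.} 50.

M. Aizenman, H. Duminil-Copin, V. Sidoravicius (2015). Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.} 334.

M. Aizenman, H. Kesten, C. Newman (1987). Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111.

M. Aizenman, C. Newman (1986). Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models. \emph{Comm. Math. Phys.} 107.

P. Anderson, G. Yuval, D. Hamann (1970). Exact results in the Kondo problem II. \emph{Phys. Rev. B} 1.

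N. Berger, C. Hoffman, V. Sidoravicius (2018). Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems} 38.

N. Berger, A. Johansson, A. \"Oberg (2025). Equality of the critical inverse temperatures for the one- and two-sided Dyson models. arXiv:2512.17451.

S. Berghout, R. Fern\'andez, E. Verbitskiy (2019). On the relation between Gibbs and $g$-measures. \emph{Ergodic Theory Dynam. Systems} 39.

D. Bhattacharya (2026a). Universal critical jump for inverse-square Ising ferromagnets. arXiv:2610.36131.

D. Bhattacharya (2026b). Universal critical relations and nonuniversal scaling in inverse-square Ising chains. arXiv:2611.11546.

R. Bissacot, E. Endo, A. van Enter, A. Le Ny (2018). Entropic repulsion and lack of the $g$-measure property for Dyson models. \emph{Comm. Math. Phys.} 363.

T. Bodineau (2005). Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132.

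M. Bramson, S. Kalikow (1993). Nonuniqueness in $g$-functions. \emph{Israel J. Math.} 84.

J. Ding, J. Song, R. Sun (2023). A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186.

H. Duminil-Copin, C. Garban, V. Tassion (2024). Long-range models in 1D revisited. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60.

F. Dyson (1969). Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12.

A. van Enter, R. Fern\'andez, M. Makhmudov, E. Verbitskiy (2024). On an extension of a theorem by Ruelle to long-range potentials. arXiv:2404.07326.

R. Fern\'andez, S. Gallo, G. Maillard (2011). Regular $g$-measures are not always Gibbsian. \emph{Electron. Commun. Probab.} 16.

R. Fern\'andez, G. Maillard (2004). Chains with complete connections and one-dimensional Gibbs measures. \emph{Electron. J. Probab.} 9.

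R. Fern\'andez, G. Maillard (2007). Uniqueness and non-uniqueness of chains on half lines. arXiv:0705.0808.

J. Fr\"ohlich, T. Spencer (1982). The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84.

A. Gandolfi, M. Keane, C. Newman (1992). Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. \emph{Probab. Theory Related Fields} 92.

G. Grimmett (2006). \emph{The Random-Cluster Model}. Springer.

P. Hulse (2006). An example of non-unique $g$-measures. \emph{Ergodic Theory Dynam. Systems} 26.

A. Johansson, A. \"Oberg, M. Pollicott (2023). Continuous eigenfunctions of the transfer operator for Dyson models. arXiv:2304.04202.

J. Kosterlitz (1976). Phase transitions in long-range ferromagnetic chains. \emph{Phys. Rev. Lett.} 37.

J. Lebowitz (1977). Coexistence of phases in Ising ferromagnets. \emph{J. Stat. Phys.} 16.

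J. Lebowitz, C.-E. Pfister (1981). Surface tension and phase coexistence. \emph{Phys. Rev. Lett.} 46.

F. Ledrappier (1974). Principe variationnel et syst\`emes dynamiques symboliques. \emph{Z. Wahrsch. Verw. Gebiete} 30.

T. D. Lee, C. N. Yang (1952). Statistical theory of equations of state and phase transitions II. \emph{Phys. Rev.} 87.

A. Messager, S. Miracle-Sol\'e, C.-E. Pfister (1984). On classical ferromagnets with a complex external field. \emph{J. Stat. Phys.} 34.

C. Newman, L. Schulman (1986). One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104.

A. Raoufi (2020). Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.} 48.

L. Shepp (1972). Covering the line with random intervals. \emph{Z. Wahrsch. Verw. Gebiete} 23.

D. Thouless (1969). Long-range order in one-dimensional Ising systems. \emph{Phys. Rev.} 187.
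\par}

\end{document}
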